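\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\K}{{\mathbb C}}
\newcommand{\sM}{{\mathsf M}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\SL}{\operatorname{SL}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Zesting and the Realization Problem for Modular Data}
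\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that admissible modular data need not come from modular categories, and that further axioms tested on subrings with boundedly many generators cannot repair this. For every $r$ we construct admissible modular data whose fusion ring has no categorification, although on each subring with $r$ generators they agree with a unitary modular category, generalized Frobenius--Schur indicators included. The data are patched together from condensed fiber products. It follows that almost all integral admissible modular data of dimension $9^m$ are not realizable.
\end{abstract}

\maketitle

\section{Introduction}

The classification of modular categories proceeds largely through their modular data. One lists the pairs of matrices that satisfy the known necessary conditions, and then looks for a category behind each pair \cite{BNRW,NRW,Atlas}. Bruillard, Ng, Rowell and Wang collected these conditions in the notion of \emph{admissible} modular data. They expected every admissible datum to be realizable, and proposed that the right definition would be a minimal list of conditions guaranteeing this \cite[Section 2]{BNRW}. We show that the expectation fails, and that it still fails after adding any conditions that can be tested on fusion subrings with a bounded number of generators.

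Let $G$ be a finite $3$-group with a surjection onto an $\F_3$-vector space $V$, so that $\cC=\cZ(\Vect_G)$ is $V$-graded. Each nonzero linear form $\ell$ on $V$ gives an invertible boson in $\cC$. Following Delaney, Galindo, Plavnik, Rowell and Zhang \cite{CFP}, we stack $\cC$ with a pointed modular category $\cP$ of rank nine and condense the diagonal boson. The resulting \emph{condensed fiber product}
\[
\cC^\ell=[\cC\stackrel{\Z/3}{\boxtimes}\cP]_{\Z/3}
\]
is a zesting \cite{Zest} of $\cC$. Its modular data are those of $\cC$ multiplied by ninth roots of unity that depend only on degrees. If commuting elements of $G$ always have proportional degrees, then the $S$-matrix vanishes between different lines of $V$. We may then zest the modular data on some lines and leave them alone on the others, whether or not this choice comes from a linear form.

For suitable groups, the patched data are indistinguishable from some $\cC^\ell$ on every subring with $r$ generators. On the other hand, there are far more of them than there are fusion categories of the same dimension. This gives our main result, Theorem \ref{thm:main}: \emph{for every $r$ there are admissible modular data that are realized by a unitary modular category on each fusion subring with $r$ generators, but whose fusion ring is not the Grothendieck ring of any fusion category.} These data also have the congruence property and Galois symmetry. In fact, among integral admissible data of dimension $9^m$, the realizable ones form a vanishing proportion as $m$ grows (Corollary \ref{cor:most}). For the original axioms alone we give an explicit counterexample of rank $105$.

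The closest earlier result we know is due to Liu and Ding \cite{LD}. They use an inequality on braid eigenvalues to show that a certain datum of rank twelve has no \emph{unitary} realization, and they leave the non-unitary case open. The tables in \cite{NRW,Atlas} contain further data with no known realization, and \cite{Atlas} points out that the fraction without a categorification is unknown. Our examples have no categorification of any kind, and they pass every eigenvalue test that involves at most $r$ generators.

The companion problem of uniqueness was settled by Mignard and Schauenburg \cite{MS}, whose examples were explained by zesting in \cite{DKP}. Luo and Tian \cite{LT} produce inequivalent categories with many equal invariants from cocycles that agree on small subgroups. We exploit a similar gap between local and global information, but for existence. Our counting argument is modeled on Higman's enumeration of $p$-groups \cite{Higman}. Matrices that imitate character tables of finite groups were studied by Gagola \cite{Gagola}.

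Section \ref{sec:prelim} recalls admissibility and the modular data of Drinfeld doubles, and defines local realizability. In Section \ref{sec:data} we introduce the patched data, check their basic properties, and construct the groups we need. Section \ref{sec:main} contains the main theorem and the explicit example. Some remaining questions are collected in Section \ref{sec:discussion}.

\section{Preliminaries}\label{sec:prelim}

All fusion categories are over $\K$, and our general reference is \cite{EGNO}. We put $\xi=e^{2\pi i/9}$. For $j$ in $\Z/3$ or $\Z/9$, we write $[j]\in\{0,\pm1\}$ for the integer congruent to $j$ modulo $3$.

By a \emph{modular datum} we mean a pair $(s,t)$ of matrices indexed by a finite set $I$ of labels with a distinguished element $0$. We require $s$ to be symmetric and unitary with all $s_{0X}>0$, and $t=\operatorname{diag}(\theta_X)$ to have finite order $n$, with $\theta_0=1$. Put $D=1/s_{00}$, $d_X=Ds_{0X}$, $p_\pm=\sum_Xd_X^2\theta_X^{\pm1}$ and
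\[
N_{XY}^Z=\sum_U\frac{s_{XU}s_{YU}\overline{s_{ZU}}}{s_{0U}},\qquad
\nu_j(Z)=\frac1{D^2}\sum_{X,Y}N_{ZY}^X\,d_Xd_Y\Big(\frac{\theta_X}{\theta_Y}\Big)^j .
\]
The \emph{dimension} of the datum is $D^2$. The datum is \emph{integral} if all $d_X$ are integers, and \emph{realizable} if it is the modular data of a modular category.

\begin{definition}[\cite{BNRW}]\label{def:admissible}
A modular datum is \emph{admissible} if:
\begin{enumerate}
\item[(A1)] $(st)^3=(p_+/D)s^2$, $p_+p_-=D^2$, and $p_+/p_-$ is a root of unity;
\item[(A2)] the $N_{XY}^Z$ are non-negative integers;
\item[(A3)] $D\theta_X\theta_Ys_{XY}=\sum_ZN_{X^*Y}^Zd_Z\theta_Z$, where $X^*$ is the unique label with $N_{XX^*}^0=1$;
\item[(A4)] the field $\Q(s)$ generated by the entries of $Ds$ lies in $\Q_n=\Q(e^{2\pi i/n})$, the group $\Gal(\Q(s)/\Q)$ embeds in the symmetric group on $I$, and $\Gal(\Q_n/\Q(s))$ is an elementary abelian $2$-group;
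\item[(A5)] $D^2$ and $n$ have the same prime divisors in $\Z[e^{2\pi i/n}]$;
\item[(A6)] every $\nu_j(Z)$ lies in $\Z[e^{2\pi i/n}]$, and $\nu_2(Z)$ is $\pm1$ if $Z=Z^*$ and $0$ otherwise.
\end{enumerate}
\end{definition}

Two further properties are used in classification. We state them for an integral modular category with positive dimensions and $p_+=D\in\Z$, where they are a special case of \cite[Theorem II]{DLN}:
\begin{enumerate}
\item[(C)] $s$ and $t$ define a representation of $\SL_2(\Z)$ that factors through $\SL_2(\Z/n)$;
\item[(G)] for each $\sigma\in\Gal(\Q_n/\Q)$ there is a permutation $\hat\sigma$ of $I$ with $\sigma(s_{XY})=s_{\hat\sigma X,Y}$ and $\sigma^2(\theta_X)=\theta_{\hat\sigma X}$.
\end{enumerate}

Let $N_Z$ be the matrix with $(X,Y)$-entry $N_{ZY}^X$. For a word $\gamma$ in $s^{\pm1}$ and $t^{\pm1}$, put $N_Z^\gamma=\gamma^{-1}N_Z\gamma$. In a modular category the entries of these matrices are the generalized Frobenius--Schur indicators of \cite{NS}, from which one computes eigenvalues of rotations and braidings \cite{BJT}. For instance, $\nu_j(Z)$ is the $(0,0)$-entry of $N_Z^\gamma$ for $\gamma=t^{-j}s$.

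\begin{definition}\label{def:local}
A modular datum is \textbf{$r$-locally realizable} if, for any $r$ labels, there are
\begin{enumerate}
\item a subset $I'\subset I$ that contains them and spans a fusion subring, and
\item a unitary modular category with simple objects labeled by $I$ and unit $0$,
\end{enumerate}
such that for every $Z\in I'$ the datum and the category have the same $Z$-th rows of $s$ and $t$, and the same matrices $N_Z^\gamma$ for all words $\gamma$.
\end{definition}

Next we recall the modular data of $\cC=\cZ(\Vect_G)$ for a finite group $G$, see \cite{CGR}. The labels are conjugacy classes of pairs $X=(a,\chi)$, where $\chi$ is an irreducible character of the centralizer $C_G(a)$. We have $D=|G|$, $d_X=[G:C_G(a)]\chi(1)$ and $\theta_X=\chi(a)/\chi(1)$.

Let $\cH$ be the space of conjugation-invariant functions on commuting pairs in $G$, with inner product $\langle\Psi,\Psi'\rangle=|G|^{-1}\sum\Psi\overline{\Psi'}$. Define $\Psi_X\in\cH$ by $\Psi_X(a,b)=\chi(b)$, and $\Psi_X(a',b)=0$ if $a'$ is not conjugate to $a$. The $\Psi_X$ form an orthonormal basis. In this basis $s$ and $t$ are the matrices of the operators
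\[
(s\Psi)(a,b)=\Psi(b,a^{-1}),\qquad (t\Psi)(a,b)=\Psi(a,ab).
\]
In particular,
\begin{equation}\label{eq:s}
s_{XY}=\frac1{|G|}\sum_{ab=ba}\overline{\Psi_X(a,b)\Psi_Y(b,a)} .
\end{equation}
The fusion product is $(\Psi*\Psi')(a,b)=\sum\Psi(a',b)\Psi'(a'',b)$, summed over $a',a''\in C_G(b)$ with $a'a''=a$.

\section{The modular data $\sM(G,f)$}\label{sec:data}

Fix a finite $3$-group $G$ and a surjective homomorphism $\deg:G\to V$ onto an $\F_3$-vector space. We assume throughout that
\begin{equation}\label{eq:comm}
\text{commuting elements of $G$ have linearly dependent degrees.}
\end{equation}
The degree of a label $(a,\chi)$ of $\cC=\cZ(\Vect_G)$ is $\deg a$. By \eqref{eq:s} and \eqref{eq:comm}, $s_{XY}=0$ when $\deg X$ and $\deg Y$ are independent. We identify a character $\lambda\in\hV$ with the invertible label $(1,\lambda\circ\deg)$.

A \emph{pattern} is a function $f:V\to\Z/9$ with $f(0)=0$ and $f(-v)=f(v)$. Put $B_f(v,\pm v)=\pm f(v)$, and $B_f(v,w)=0$ if $w\neq\pm v$. Thus $B_f$ is symmetric, odd in each variable, and additive in $f$. We evaluate $f$ and $B_f$ on group elements and on labels through their degrees.

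\begin{definition}
The datum $\sM(G,f)$ has the same labels as $\cC$, and
\[
s^f_{XY}=\xi^{-2B_f(X,Y)}s_{XY},\qquad \theta_X^f=\xi^{f(X)}\theta_X .
\]
\end{definition}

Let $\mu$ be the operator of multiplication by $\xi^{2B_f(a,b)}$ on $\cH$. Then $s^f=s\mu$, so $s^f$ is unitary and $\sM(G,f)$ is an integral modular datum with $D=|G|$. Explicitly,
\begin{equation}\label{eq:ops}
(s^f\Psi)(a,b)=\xi^{-2B_f(a,b)}\Psi(b,a^{-1}),\qquad (t^f\Psi)(a,b)=\xi^{f(a)}\Psi(a,ab).
\end{equation}
Since $s^f=s\mu$ and $s^f_{0X}=s_{0X}$, the product defined by the numbers $N_{XY}^Z$ of $\sM(G,f)$ is $\Psi*_f\Psi'=\mu^{-1}(\mu\Psi*\mu\Psi')$. That is,
\begin{equation}\label{eq:prod}
(\Psi*_f\Psi')(a,b)=\sum_{\substack{a',a''\in C_G(b)\\ a'a''=a}}\xi^{2B_f(a',b)+2B_f(a'',b)-2B_f(a,b)}\,\Psi(a',b)\Psi'(a'',b).
\end{equation}
This product is $V$-graded, and it agrees with $*$ when one factor has degree $0$.

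\subsection{Condensed fiber products and admissibility}

The patterns that come from linear forms are realized by the construction of \cite{CFP}.

\begin{lemma}\label{lem:cfp}
For every linear form $\ell$ on $V$, the datum $\sM(G,[\ell]^2)$ is the modular data of a unitary modular category $\cC^\ell$.
\end{lemma}

\begin{proof}
For $\ell=0$ take $\cC$. Otherwise let $\beta=\xi^{3\ell}\in\hV$, and let $\cP$ be the pointed modular category on $\Z/9$ with quadratic form $q(j)=\xi^{j^2}$. The object $\beta\boxtimes3$ generates a Tannakian subcategory $\Rep(\Z/3)$ of $\cC\boxtimes\cP$. Its double braiding with $X\boxtimes j$ is $\xi^{3\ell(X)+6j}$. Hence its centralizer is the fiber product, spanned by the $X\boxtimes j$ with $j\equiv\ell(X)\pmod 3$. Let $\cC^\ell$ be the de-equivariantization of this centralizer, that is, the condensed fiber product. It is a unitary modular category of dimension $|G|^2$, see \cite{Mueger,CFP}.

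The boson acts freely on simple objects. So the simple objects of $\cC^\ell$ are its orbits, and twists and unnormalized $S$-matrix entries can be computed on representatives. Each orbit contains exactly one object of the form $X\boxtimes[\ell(X)]$. Therefore $\cC^\ell$ has twists $\xi^{[\ell(X)]^2}\theta_X$ and $s$-matrix $\xi^{-2[\ell(X)][\ell(Y)]}s_{XY}$. If $s_{XY}\ne0$, the two degrees are dependent, and then $[\ell(X)][\ell(Y)]=B_{[\ell]^2}(X,Y)$.
\end{proof}

On any single line, a pattern with values $0$ and $1$ agrees with some $[\ell]^2$. This is enough for all the axioms but one.

\begin{theorem}\label{thm:axioms}
If the pattern $f$ takes values in $\{0,1\}$, then $\sM(G,f)$ satisfies (A1)--(A5), (C) and (G).
\end{theorem}

\begin{proof}
We may assume $f\ne0$. For each line $L\subset V$, choose $\ell$ with $[\ell]^2=f$ on $L$, and write $\cC_L$ for $\cC^\ell$.

The twists of the labels $(a,\chi)$ with $a$ fixed are $\xi^{f(a)}$ times all roots of unity of order dividing that of $a$. So $n$ is the least common multiple of $9$ and the exponent of $G$. This gives (A5) and $\Q(s^f)\subset\Q_n$. It also shows that the order of the $t$-matrix of each $\cC_L$ divides $n$. Since $\sum_\chi\chi(1)\chi(a)=0$ for $a\neq1$, we have $p_\pm=|G|$ for every pattern.

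By \eqref{eq:comm}, $\cH=\cH_0\oplus\bigoplus_L\cH_L$, where $\cH_0$ and $\cH_L$ consist of the functions supported on pairs whose degrees span $0$ and $L$ respectively. By \eqref{eq:ops}, the operators $s^f$ and $t^f$ preserve each summand. They act on $\cH_0$ as the operators of $\cC$ do, and on $\cH_L$ as those of $\cC_L$ do. This proves (A1) and (C). Also $(s^f)^2=s^2$, so duals are the same as in $\cC$.

If $\deg X$ and $\deg Y$ lie on a line $L$, then the product of $X$ and $Y$ and both sides of (A3) are the same as in $\cC_L$. If the degrees are independent, then only elements $b$ of degree $0$ contribute to \eqref{eq:prod}, so the product is the same as in $\cC$. In this case each side of (A3) is a scalar multiple of the corresponding side for $\cC$, which is zero. This proves (A2) and (A3).

Let $\deg X\in L$, and define $\hat\sigma X$ as in $\cC_L$. Since $s_{X\lambda}/s_{X0}=\overline{\lambda(\deg X)}$ for $\lambda\in\hV$, the degree of $\hat\sigma X$ also lies in $L$. The rows of $s^f$ and $t^f$ with degree in $L$ are those of $\cC_L$, so the identities in (G) hold. The map $\hat\sigma$ is injective because the rows of $s^f$ are distinct. Finally, $\sigma$ fixes $s^f$ if and only if $\hat\sigma$ is the identity. In that case $\sigma^2$ fixes all twists, so $\sigma^2=1$. This proves (A4).
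\end{proof}

The indicators involve sums over all degrees, and so they need more care. The next lemma identifies the changes of pattern that they do not see.

\begin{lemma}\label{lem:indicators}
Let $W\subset V$ be a subspace, and let $g$ be a pattern that is constant on the cosets of $W$. If $\deg Z\in W$, then $\sM(G,f)$ and $\sM(G,f+g)$ have the same $Z$-th rows of $s$ and $t$, and the same matrices $N_Z^\gamma$ for all words $\gamma$.
\end{lemma}

\begin{proof}
The rows agree because $g$ vanishes on $W$. Let $\gamma^f$ be the word $\gamma$ evaluated on $s^f$ and $t^f$. By \eqref{eq:ops} and induction on the length of $\gamma$,
\[
(\gamma^f\Psi)(a,b)=\xi^{c_f(a,b)}(\gamma^0\Psi)(a,b).
\]
Here $c_f(a,b)=f(v)\kappa(i,j)$ whenever $\deg a=iv$ and $\deg b=jv$, for a function $\kappa:\F_3^2\to\Z/9$ that depends only on $\gamma$. (For $s$ it is $-2[i][j]$, and for $t$ it is $[i]^2$.) By \eqref{eq:prod}, the $(X,Y)$-entry of $N_Z^\gamma$ is
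\[
\langle\Psi_Z*_f\gamma^f\Psi_Y,\gamma^f\Psi_X\rangle
=\frac1{|G|}\sum_b\sum_{a',a''\in C_G(b)}\xi^{e_f}\,\Psi_Z(a',b)\,(\gamma^0\Psi_Y)(a'',b)\,\overline{(\gamma^0\Psi_X)(a,b)},
\]
where $a=a'a''$ and
\[
e_f=2B_f(a',b)+2B_f(a'',b)-2B_f(a,b)+c_f(a'',b)-c_f(a,b).
\]
Since $e_f$ is additive in $f$, it suffices to show that $e_g=0$ whenever $\deg a'\in W$.

If $\deg b=0$, then $e_g=(g(a'')-g(a))\kappa(1,0)$. This vanishes because $\deg a-\deg a''\in W$. If $\deg b\neq0$, then the degrees of $a$, $a'$ and $a''$ lie on the line $L$ through $\deg b$. When $L\subset W$, the pattern $g$ vanishes on $L$, and so does every term. When $L\not\subset W$, we have $\deg a'\in L\cap W=0$. Then the first term is zero and the others cancel in pairs.
\end{proof}

\subsection{Sparse groups}

We now look for groups in which the value of a pattern matters only on a thin set of lines. For $\Omega\subset V$ put $\widetilde\Omega=\{0\}\cup\Omega\cup-\Omega$.

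\begin{definition}
A triple $(G,\deg,\Omega)$ satisfying \eqref{eq:comm} is \textbf{$r$-sparse} if:
\begin{enumerate}
\item[(S1)] every subset of $\Omega$ with at most $2r+2$ elements is linearly independent, and every element of $\Omega$ is the degree of an element of order $3$;
\item[(S2)] for each $v\notin\widetilde\Omega$ there is a homomorphism $a\mapsto\bar a$ from $G$ to a group $\bar H$ of exponent $9$ with two properties. First, $\bar a$ has order $9$ whenever $\deg a=\pm v$. Second, if $\bar a\neq1$, then the images of $C_G(a)$ in $\bar H$ and in $V$ are cyclic.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:relabel}
Let $(G,\deg,\Omega)$ be $r$-sparse. If two patterns $f$ and $f'$ agree on $\Omega$, then $\sM(G,f)$ and $\sM(G,f')$ differ by a degree-preserving permutation of the labels that fixes $0$.
\end{lemma}

\begin{proof}
It suffices to treat $f'=f+\delta$, where $\delta$ is the indicator function of $\{\pm v\}$ for some $v\notin\widetilde\Omega$. For $j,j'\in\Z/9$ put $\eta_0(j,j')=\xi^{(2[j]-j)j'}$. Since $j-[j]$ is divisible by $3$,
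\begin{equation}\label{eq:eta0}
\eta_0(j,j)=\xi^{[j]^2},\qquad\eta_0(j,j')\eta_0(j',j)=\xi^{2[j][j']}.
\end{equation}
The function $\eta_0$ is unchanged when both arguments are multiplied by $-1$ or by $4$. So it is defined canonically on any cyclic group of order $9$.

Take $a\mapsto\bar a$ as in (S2). Call $a$ \emph{special} if $\bar a\neq1$ and $a$ commutes with some $c$ of degree $v$. Elements of degree $\pm v$ are special. If $a$ is special, the images of $C_G(a)$ are $\langle\bar c\rangle\cong\Z/9$ and $\F_3v$. Moreover, if $b\in C_G(a)$ and $\bar b=\bar c^{\,j}$, then $\deg b=jv$. Indeed, $bc^{-j}$ has trivial image in $\bar H$, so it cannot have degree $\pm v$.

For commuting $a$ and $b$, put $\eta(a,b)=\eta_0(\bar a,\bar b)$ if $a$ is special, and $\eta(a,b)=1$ otherwise. Then $\eta$ is invariant under conjugation, and each $\eta(a,-)$ is a linear character of $C_G(a)$. We claim that
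\begin{equation}\label{eq:eta}
\eta(a,a)=\xi^{\delta(a)},\qquad \eta(a,b)\eta(b,a)=\xi^{2B_\delta(a,b)}.
\end{equation}
The first identity follows from \eqref{eq:eta0}. For the second, suppose first that neither degree is $\pm v$. If $a$ is special, then both degrees are $0$, so $\bar a$ and $\bar b$ are cubes in $\langle\bar c\rangle$ and $\eta(a,b)=1$. Thus $\eta(a,b)=1$ in any case, and likewise $\eta(b,a)=1$. By symmetry it remains to consider $\deg a=\pm v$. If $\bar b=1$, both sides equal $1$. Otherwise $b$ is special, both centralizers have image $\langle\bar a\rangle$, and \eqref{eq:eta0} applies.

Now let $\pi(a,\chi)=(a,\chi\cdot\eta(a,-))$, so that $\Psi_{\pi X}=\eta\Psi_X$. By \eqref{eq:s} and \eqref{eq:eta} we get $s^f_{\pi X,\pi Y}=s^{f+\delta}_{XY}$ and $\theta^f_{\pi X}=\theta_X^{f+\delta}$.
\end{proof}

\begin{theorem}\label{thm:sparse}
For every $r\geq1$ there is $c>0$ such that, for all large $m$, there is an $r$-sparse triple with $|G|=3^m$ and $|\Omega|\geq2^{m^c}$.
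\end{theorem}

We build these groups from pieces of bounded size, which the lemma below describes. For a finite set $Y$, let $\Gamma(Y)=\langle g_y,\ y\in Y\mid g_y^3=1\rangle$. Put $\Phi_0=\Gamma(Y)$ and $\Phi_{i+1}=\Phi_i^3[\Phi_i,\Phi_i]$. We obtain finite $3$-groups and surjections
\[
H(Y)=\Gamma(Y)/\Phi_3\ \longrightarrow\ \bar H(Y)=\Gamma(Y)/\Phi_2\ \longrightarrow\ \F_3[Y]=\Gamma(Y)/\Phi_1 ,
\]
all functorial in $Y$. The exponent of $\bar H(Y)$ divides $9$. By the Kurosh subgroup theorem \cite[I.5.5]{Serre}, every subgroup of $\Gamma(Y)$ is a free product of a free group and of conjugates of the groups $\langle g_y\rangle$.

\begin{lemma}\label{lem:kurosh}
Let $a\in H(Y)$ have image $\bar a\in\bar H(Y)$.
\begin{enumerate}
\item[(a)] If the image of $a$ in $\F_3[Y]$ has at least two nonzero coordinates, then $\bar a$ has order $9$.
\item[(b)] If $\bar a\neq1$, then the image of $C_{H(Y)}(a)$ in $\bar H(Y)$ is cyclic.
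\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\Gamma_a\subset\Gamma(Y)$ be the preimage of the line in $\F_3[Y]$ spanned by the image of $a$. It contains no conjugate of any $g_y$, so it is free. Hence the map $\Gamma_a\to\Gamma_a/\Phi_1\cong\Z/3$ lifts to $\Z/9$. The lift sends $\Phi_1$ into $3\Z/9$, so it kills $\Phi_2$, and it sends $\bar a$ to a generator.

(b) We first show that two commuting elements of $H(Y)$ generate a cyclic subgroup of $\bar H(Y)$. Otherwise, the group they generate contains elements $b,b'$ whose images form a basis of a subgroup $E\cong(\Z/3)^2$. Let $\Gamma_E\subset\Gamma(Y)$ be the preimage of $E$. It is a free product of cyclic groups of order $3$ or $\infty$. So $\Gamma_E\to E$ lifts to the Heisenberg group of order $27$ and exponent $3$. The lift sends $\Phi_2$ into the center, so it kills $\Phi_3$. Then $b$ and $b'$ give commuting lifts of a basis of $E$ to the Heisenberg group, which is impossible.

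It follows that every element of order $3$ in the image of $C_{H(Y)}(a)$ lies in $\langle\bar a\rangle$. A finite $3$-group with a unique subgroup of order $3$ is cyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
Put $d=2r+1$, let $k\geq3d$, and let $Y=\{0,1\}^k$. For $J\subset\{1,\dots,k\}$, let $y\mapsto y_J$ be the projection onto $Y_J=\{0,1\}^J$. Define $G$ and $V$ as the images of $\Gamma(Y)$ in
\[
\prod_{|J|\leq3d}H(Y_J)\qquad\text{and}\qquad\prod_{|J|=d}\F_3[Y_J],
\]
and let $\deg:G\to V$ be the natural surjection. (The dual of $V$ is a Reed--Muller code: it consists of the polynomial functions of degree at most $d$ on $Y$.) Write $v_J$ for the components of $v\in V$, and put $\Omega=\{\deg g_y:y\in Y\}$.

A point $y$ can be separated from any $d$ other points by a set $J$ of $d$ coordinates. The coefficient of $y_J$ in $v_J$ is then a linear form that equals $1$ on $\deg g_y$ and vanishes on the degrees belonging to the other points. This proves (S1), and also $|\Omega|=2^k$.

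We claim that if $a\in G$ has nontrivial image in $\bar H(Y_J)$ for some $J$ with $|J|=d$, then $\deg C_G(a)$ is cyclic. Suppose that $b,b'\in C_G(a)$ have independent degrees. Independence is witnessed by a $2\times2$ minor, and hence by two components $J_1$ and $J_2$. Put $J'=J\cup J_1\cup J_2$. By functoriality, $a$ has nontrivial image in $\bar H(Y_{J'})$, while $b$ and $b'$ have independent images in $\F_3[Y_{J'}]$. This contradicts Lemma \ref{lem:kurosh}(b). The claim applies to every $a$ of nonzero degree, so it implies \eqref{eq:comm}.

Next suppose that every component $v_J$ of some $v\in V$ has at most one nonzero coordinate. The sum $\epsilon$ of the coordinates of $v_J$ does not depend on $J$. If $\epsilon=0$, then $v=0$. Otherwise each $v_J$ is $\epsilon$ times a point of $Y_J$. These points agree on common coordinates, because $v$ comes from $\F_3[Y]$. So they are the projections of a single $y\in Y$, and $v=\epsilon\deg g_y$.

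Therefore, for $v\notin\widetilde\Omega$, some $v_J$ has at least two nonzero coordinates. The map $G\to\bar H(Y_J)$ then satisfies (S2), by Lemma \ref{lem:kurosh} and the claim.

Finally, $\log_3|G|\leq Ck^{3d}$ for a constant $C$ that depends only on $r$. Multiplying $G$ by a power of $\Z/3$, placed in degree $0$, preserves sparseness. Given $m$, take the largest $k$ with $Ck^{3d}\leq m$, and enlarge $G$ in this way to order $3^m$. Any positive $c<1/(3d)$ then works.
\end{proof}

\section{Comparing Local and Global Realizability}\label{sec:main}

Fix an $r$-sparse triple $(G,\deg,\Omega)$. For a subset $F\subset\Omega$, let $f_F$ be the indicator function of $F\cup-F$. Put $\sM_F=\sM(G,f_F)$, and let $R_F$ be its fusion ring. We first show that each $\sM_F$ is locally a condensed fiber product.

\begin{theorem}\label{thm:local}
For every $F\subset\Omega$, the datum $\sM_F$ is $r$-locally realizable and admissible, and it satisfies (C) and (G).
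\end{theorem}

\begin{proof}
Given $r$ labels, let $W$ be the span of their degrees, and let $I'$ be the set of all labels with degree in $W$.

Consider the differences $x-x'$ of distinct elements of $\widetilde\Omega$ that lie in $W$, and choose among them a basis of their span. The chosen differences involve, up to sign, a set $\Omega_0$ of at most $2r$ elements of $\Omega$. Any other such difference $x-x'$ is a combination of the chosen ones. This is a linear relation among at most $2r+2$ elements of $\Omega$, so (S1) forces $x,x'\in\widetilde\Omega_0$. Thus each element of $\widetilde\Omega\setminus\widetilde\Omega_0$ is the only element of $\widetilde\Omega$ in its coset modulo $W$.

By (S1) there is a linear form $\ell$ with $[\ell]=f_F$ on $\Omega_0$. Then $f_F-[\ell]^2$ vanishes on $\widetilde\Omega_0$. So it is constant on the intersection of $\widetilde\Omega$ with any coset of $W$. Let $g$ take this constant value on each coset that meets $\widetilde\Omega$, and the value $0$ on the other cosets. Then $g$ is a pattern, and $f_F=[\ell]^2+g$ on $\Omega$.

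By Lemma \ref{lem:relabel}, a relabeling that preserves $I'$ identifies $\sM_F$ with $\sM(G,[\ell]^2+g)$. By Lemmas \ref{lem:indicators} and \ref{lem:cfp}, the latter agrees with $\cC^\ell$ on $I'$ in the sense of Definition \ref{def:local}. So $\sM_F$ is $r$-locally realizable.

In particular, the numbers $\nu_j(Z)$ and the dual of any given label $Z$ are those of a modular category, so (A6) holds. Theorem \ref{thm:axioms} gives the remaining properties.
\end{proof}

Globally, however, the fusion ring remembers $F$.

\begin{lemma}\label{lem:remember}
The subset $F$ is determined by the fusion ring $R_F$ together with its $V$-grading and the homomorphism from $\hV$ to its group of invertible labels.
\end{lemma}

\begin{proof}
Let $N_{XXX}^\lambda$ be the multiplicity of $\lambda\in\hV$ in $X^3$. The $d_X$ are the Frobenius--Perron dimensions. So for $x\in\Omega$ the given structure determines the number
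\[
\tau_F(x)=\sum_{\deg X=x}\frac1{d_X}\sum_{\lambda\in\hV}\lambda(x)N_{XXX}^\lambda .
\]
By \eqref{eq:prod} and the orthogonality of the characters of $V$,
\[
\tau_F(x)=\xi^{6f_F(x)}\,\frac{|V|}{|G|}\sum_{\deg b=x}\ \sum_{\substack{a_1,a_2,a_3\in C_G(b)\\a_1a_2a_3=1}}\ \sum_{\deg X=x}\frac{\Psi_X(a_1,b)\Psi_X(a_2,b)\Psi_X(a_3,b)}{d_X}.
\]
The innermost sum vanishes unless the $a_i$ are all conjugate to one element $a$ of degree $x$. In that case it is a positive multiple of $\sum_\chi\chi(b_1)\chi(b_2)\chi(b_3)/\chi(1)$. Here $\chi$ runs over the irreducible characters of $C_G(a)$, and $(a,b_i)$ is conjugate to $(a_i,b)$. By the Frobenius formula for class multiplication coefficients, this sum is non-negative.

By (S1) there is an element $a$ of order $3$ and degree $x$. For $a_1=a_2=a_3=b=a$, the sum over $\chi$ equals $|C_G(a)|>0$. Hence $\tau_F(x)$ is a positive multiple of $\xi^{6f_F(x)}$, and it is real if and only if $x\notin F$.
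\end{proof}

\begin{lemma}\label{lem:count}
Up to equivalence, there are at most $3^{4M^4}$ integral fusion categories of Frobenius--Perron dimension $3^M$. The same bound holds for integral braided fusion categories.
\end{lemma}

\begin{proof}
An integral fusion category of prime power dimension is group-theoretical \cite{DGNO}, see also \cite[Section 9.14]{EGNO}. By \cite[Section 9.7]{EGNO} it is therefore determined by a group $P$ of order $3^M$, a class $\omega\in H^3(P,\K^\times)$, a subgroup $K\subset P$, and an element of a torsor over $H^2(K,\K^\times)$.

Power-commutator presentations show that there are at most $3^{M^3}$ groups $P$, see \cite{Higman}. Each has at most $3^{M^2}$ subgroups, since every subgroup has at most $M$ generators. The Hochschild--Serre spectral sequence of a central subgroup of order $3$ gives, by induction,
\[
\dim H^j(P,\F_3)\leq\binom{M+j-1}{j}\leq M^j .
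\]
For $j\geq1$ the group $H_j(P,\Z)$ thus has at most $M^j$ generators, and it is killed by $3^M$. So its dual $H^j(P,\K^\times)$ has order at most $3^{M^{j+1}}$, and the same holds for $K$. The number of fusion categories is therefore at most $3^{M^3+M^4+M^2+M^3}$.

A braided fusion category embeds in its center. Here the center is $\cZ(\Vect_P^\omega)$, which has rank at most $3^{2M}$. The dimension of a fusion subcategory divides that of the ambient category, so our category is generated by at most $M$ simple objects. Hence there are at most $3^{M^3+M^4+2M^2}$ braided categories.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
For every $r\geq1$ there is $c>0$ such that, for all large $m$, there are at least $2^{2^{m^c}}$ integral modular data of dimension $9^m$ with the following properties.
\begin{enumerate}
\item Each is admissible and $r$-locally realizable, and satisfies (C) and (G).
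\item Their fusion rings are pairwise non-isomorphic.
\item None of these rings is the Grothendieck ring of a fusion category. In particular, none of the data is realizable.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:sparse} there is an $r$-sparse triple with $|G|=3^m$ and $|\Omega|\geq2^{m^{c'}}$, for some $c'>0$ depending only on $r$. By Theorem \ref{thm:local}, all $2^{|\Omega|}$ data $\sM_F$ satisfy (1).

The ring $R_F$ has rank at most $3^{2m}$. So its universal grading group and its group of invertible labels have order at most $3^{2m}$. Since $\dim V\leq m$, the ring has at most $3^{2m^2}$ gradings by $V$, and there are at most $3^{2m^2}$ homomorphisms from $\hV$ to its invertible labels. By Lemma \ref{lem:remember}, a given isomorphism class of fusion rings therefore arises from at most $3^{4m^2}$ subsets $F$.

Any categorification of $R_F$ is integral of Frobenius--Perron dimension $3^{2m}$. By Lemma \ref{lem:count}, at least
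\[
2^{|\Omega|}\,3^{-4m^2}-3^{64m^4}
\]
isomorphism classes of rings $R_F$ have no categorification. For $0<c<c'$ and large $m$, this number exceeds $2^{2^{m^c}}$.
\end{proof}

\begin{corollary}\label{cor:most}
Fix $r\geq1$.
\begin{enumerate}
\item[(a)] Among the integral admissible modular data of dimension $9^m$, counted up to relabeling, the proportion that is realizable tends to $0$ as $m\to\infty$. The same holds among those that are $r$-locally realizable.
\item[(b)] There is a commutative fusion ring with no categorification in which every fusion subring generated by $r$ basis elements is the Grothendieck ring of a unitary braided fusion category.
\end{enumerate}
\end{corollary}

\begin{proof}
A spherical structure with positive dimensions is unique. So, by Lemma \ref{lem:count}, at most $3^{64m^4}$ of the data in (a) are realizable. Both statements now follow from Theorem \ref{thm:main}.
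\end{proof}

We end with a small explicit counterexample for the axioms of Definition \ref{def:admissible} alone. It also shows why condition \eqref{eq:comm} is not enough for Theorem \ref{thm:local}.

\begin{example}\label{ex:heis}
Let $G$ be the Heisenberg group of order $27$ and exponent $3$, with $V=G/[G,G]=\F_3^2$. Let $f$ be the indicator function of the nonzero vectors of one line $L$. The datum $\sM(G,f)$ has rank $3\cdot11+8\cdot9=105$. By Theorem \ref{thm:axioms}, only (A6) needs checking. If $\deg Z=0$, then $\nu_j(Z)$ is the same as in $\cC$. So let $Z=(a,\chi)$ have degree $z\neq0$, and hence $d_Z=3$.

Suppose that $3\nmid j$. If $\deg Y$ is independent of $z$, then $\Psi_Z*_f\Psi_Y$ is supported on pairs whose second entry has degree $0$. So the product $ZY$ is invariant under multiplication by $\hV$. This action multiplies the twists of its constituents by all cube roots of unity, so such $Y$ contribute zero to $\nu_j(Z)$, for every pattern. The remaining terms involve only $f(z)$. Hence $\nu_j(Z)$ is the same as in a category $\cC^\ell$ with $[\ell(z)]^2=f(z)$.

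Suppose that $3\mid j$. Then $(\theta_X^f)^j=\xi^{jf(X)}$, so
\[
\nu_j(Z)=\frac13\sum_{v\in V}\xi^{j(f(v+z)-f(v))}.
\]
This equals $3$ if $9\mid j$. Otherwise it equals $2$ for $z\in L$ and $1$ for $z\notin L$. Thus $\sM(G,f)$ is admissible.

Now take $z\in L$. There are nine triples in the class $a[G,G]$ with product $1$. For each of them, $\prod_i\Psi_Z(a_i,b)=\chi(b)^3=1$ for all $b\in C_G(a)$. Therefore
\[
N_{ZZZ}^0=\frac9{27}\sum_{b\in C_G(a)}\xi^{6B_f(a,b)}=0 .
\]
In a modular category, $\nu_3(Z)$ is the trace of an operator on $\operatorname{Hom}(\mathbf 1,Z^{\otimes3})$, see \cite{NS}. Since $\nu_3(Z)=2$, the datum is not realizable. One additional axiom would exclude this example, whereas Theorem \ref{thm:main} survives all additions of this kind.
\end{example}

\section{Discussion}\label{sec:discussion}

Theorem \ref{thm:main} shows that a characterization of realizable modular data must include a condition of a global nature, beyond the congruence property and Galois symmetry. In our examples the condition that fails is the structure theory of fusion categories of prime power dimension. The construction leaves several questions open.
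\begin{enumerate}
\item The groups in Theorem \ref{thm:sparse} are explicit but very large, and the subsets $F$ are found by counting. A random subset works with probability close to $1$, but we do not single one out. Does a one-point subset always work for large $k$? What is the smallest rank of a non-realizable admissible datum that is $r$-locally realizable?
\item Our data contain a large Tannakian part. We do not know whether similar examples exist with no nontrivial label of twist $1$. The method also does not decide the unrealized data of small rank in \cite{NRW,Atlas}.
\item The local realizations $\cC^\ell$ supply representations of braid groups colored by any $r$ labels. It would be interesting to know whether they can be glued to a modular functor defined up to a prescribed genus and number of punctures.
\end{enumerate}

\end{document}
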